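\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tL}{\mathbf{L}}
\newcommand{\tS}{\mathbf{S}}
\newcommand{\tO}{\mathbf{O}}
\newcommand{\lcm}{\operatorname{lcm}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}
\title{Locally elusive classical groups: the complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the socle of a primitive almost simple classical group in characteristic $p$, and let $r$ be a prime dividing the degree. Burness and Giudici studied when $T$ has no derangement of order $r$. They left the question open when $r=p$ is odd and a point stabiliser is reducible or imprimitive on the natural module. We settle these cases in all dimensions, so that their theorem on non-geometric actions extends to a classification covering every point stabiliser. We also correct one part of that theorem. The main tools come from the theory of zero-sum sequences.
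\end{abstract}
\maketitle

\section{Introduction}

A \emph{derangement} is a permutation without fixed points. A finite transitive group of degree greater than $1$ always has one of prime power order \cite{FKS}, but it may have none of prime order; see \cite{Har} for a survey. Following \cite{BGW}, if $r$ is a prime dividing the degree, then the group is \emph{$r$-elusive} if it has no derangement of order $r$. For primitive groups the problem of deciding this is essentially reduced in \cite{BGW} to almost simple groups of Lie type.

Let $G\le{\rm Sym}(\Omega)$ be a primitive almost simple classical group over $\mathbb{F}_q$, of characteristic $p$, with socle $T$, point stabiliser $H$ and natural module $V$ of dimension $n$. As usual, $n\ge7$ if $T$ is orthogonal. We use Aschbacher's collections $\C_1,\ldots,\C_8,\mathcal{S}$ as in \cite{KL}. Burness and Giudici treat the geometric subgroups in \cite{BG1}, and the main theorem of \cite{BG2} treats $H\in\mathcal{S}$. One case remains. If $r=p$ is odd and $H\in\C_1\cup\C_2$, they obtain necessary conditions for $r$-elusivity \cite[Theorems 4.1.4 and 5.1.2]{BG1}, and they point out in \cite[Remark 5]{BG2} that they have no exact criterion. Later work, such as that on almost elusive groups \cite{Hall,HP}, has to our knowledge not closed this gap.

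We close it here, and so remove the restriction on $H$ from \cite[Theorem 1]{BG2}. As in \cite{BG2}, we write $H\in\mathcal{A}$ if $H\in\mathcal{S}$ has socle $A_d$ and $V$ is the fully deleted permutation module. In this case, for an odd prime $r\neq p$, let $i$ be the order of $p$ modulo $r$ and put $c=\lcm(2,i)$. Put $\eta=1$ if $T={\rm P\Omega}_n^\epsilon(p)$, $n=ac$ for an integer $a$, and $\epsilon\ne(-)^{a(i+1)}$. Otherwise put $\eta=0$.

\begin{theorem}\label{t:main}
Let $G$ be any primitive almost simple classical group, with the above notation, and let $r$ be a prime divisor of $|\Omega|$.
\begin{itemize}
\item[(i)] If $r=p$ is odd and $H\in\C_1\cup\C_2$, then $T$ is $r$-elusive if and only if its action is one of the $p$-elusive actions in Theorems \ref{t:two} and \ref{t:many} below.
\item[(ii)] If $r\ne p$ is odd, $H\in\mathcal{A}$ and $n\ge6$, then $T$ is $r$-elusive if and only if
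\[c=r-1\quad\text{and}\quad\lfloor n/(r-1)\rfloor-\eta\le\lfloor d/r\rfloor.\]
\item[(iii)] In all other cases, $T$ is $r$-elusive if and only if it is listed in \cite[Theorem 1]{BG2} (for $H\in\mathcal{S}$) or in the tables referred to in \cite[Corollary 2(iii)]{BG2}.
\end{itemize}
\end{theorem}

\begin{remk}
Part (ii) corrects Theorem 1(ii)(c) in the arXiv version of \cite{BG2}, where the inequality is missing. For instance, take $T=\Omega_{15}(19)$, $d=16$ and $r=3$. Then $c=r-1$ and $3$ divides $|\Omega|$, but an element of order $3$ with a $1$-dimensional fixed space is a derangement. Part (iii) is quoted, and we have not rechecked it. Like \cite{BG1,BG2}, the theorem concerns derangements in $T$, and it says nothing about exceptional groups.
\end{remk}

To state the criteria in (i), let $p=2h+1$ be odd. We say that the \emph{type} is $\tL$ if $T$ is linear or unitary, $\tS$ if $T$ is symplectic, and $\tO$ if $T$ is orthogonal. All spaces are nondegenerate. In the linear case, read $\oplus$ for $\perp$ and ``isomorphic'' for ``isometric''. The \emph{weight} $|X|$ of a space $X$ is $\frac12\dim X$ in type $\tS$ and $\dim X$ otherwise. Put $\delta(X)=1\in\mathbb{Z}_2$ if the type is $\tO$ and the Gram determinant of $X$ is a nonsquare, and $\delta(X)=0$ otherwise. Set
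\[
W=\begin{cases}\{1,2,\ldots,p\}&\text{in type }\tL,\\
\{1,3,\ldots,p\}\cup\{1,2,\ldots,h\}&\text{in type }\tS,\\
\{1,3,\ldots,p\}\cup\{4,8,\ldots,4h\}&\text{in type }\tO,\end{cases}
\qquad W'=W\setminus\{p\}.
\]
We say that $k\in W$ \emph{divides} $X$ if $k$ divides $|X|$ and, when $k$ is even, $\delta(X)=0$. We call $X$ \emph{admissible} if for all coprime $k,l\in W$ we can write $|X|=ak+bl$ with integers $a,b\ge0$, where $b\ge1$ if $k$ is even and $\delta(X)=1$.

\begin{theorem}\label{t:two}
Let $V=U\perp U'$, where $|U|=m>0$ and $|U'|=m'>0$. Then $T$ is $p$-elusive on the decompositions of this isometry type if and only if both of the following hold.
\begin{itemize}
\item[(a)] Each $k\in W$ divides $U$ or $U'$. For $k=p=3$ in types $\tS$ and $\tO$, the alternative $m\equiv m'\equiv1\pmod3$ is also allowed.
\item[(b)] Either $U$ and $U'$ are admissible, or $T={\rm P\Omega}_8^-(q)$, $p=3$ and $m=m'=4$.
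\end{itemize}
\end{theorem}

\begin{theorem}\label{t:many}
Let $V$ be the orthogonal sum of $t\ge2$ spaces isometric to $U$, where $|U|=m$. Then $T$ is $p$-elusive on an orbit of such decompositions if and only if each $k\in W'$ divides $U$ and one of the following holds:
\begin{itemize}
\item[(a)] $p$ divides $m$;
\item[(b)] $p=3$, the type is $\tS$ or $\tO$, and $m\equiv1\pmod3$;
\item[(c)] $t\equiv1\pmod p$ and $m$ does not appear in Table \ref{tab}.
\end{itemize}
\end{theorem}

\begin{table}[h]
\[\begin{array}{clll}\hline
\text{Type}&p=3&p=5&p=7\\\hline
\tL&2,4&12,24,36&60,120\\
\tS&2&6,12,18,24,42&30,60,90\\
\tO&8&24,72&120,240\\\hline
\end{array}\]
\caption{The excluded weights in Theorem \ref{t:many}(c)}\label{tab}
\end{table}

\begin{remk}
In type $\tL$, Theorem \ref{t:two} determines all $(n,m)$ such that every partition of $n$ with parts at most $p$ has a subpartition of $m$. For $p=5$ the smallest example is $(n,m)=(22,10)$. The translation of the problem into partitions is due to Burness and Giudici, and our necessary conditions overlap with theirs. The main new point is that the conditions above are exact.
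\end{remk}

We prove Theorem \ref{t:main}(ii) in Section \ref{s:a}. The key to part (i) is Proposition \ref{p:key}, which shows that an admissible space is at least as large as any zero-sum-free collection of Jordan blocks in its congruence class. It rests on a theorem of Savchev and Chen \cite{SC} and Yuan \cite{Yu}. For orthogonal groups we need a version that keeps track of determinants, which we prove by adapting the ``behaving sequences'' of \cite{SC}. Theorems \ref{t:two} and \ref{t:many} are proved in Sections \ref{s:two} and \ref{s:many}. No computer calculation is used.

\section{Preliminaries}

\subsection{Conjugacy classes}
Let $p$ be odd. A \emph{module} is a space of the given type together with an isometry $x$ satisfying $x^p=1$. A \emph{summand} is an $x$-invariant orthogonal summand. The module structures on $V$ correspond to the elements of $T$ of order dividing $p$. A space is determined up to isometry by its weight and by $\delta$.

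We use the following facts from \cite{Wall} (see \cite[Chapter 3]{BG1}). Write $J_i$ for a unipotent Jordan block of size $i\le p$. Every module is an orthogonal sum of \emph{atoms}, as follows.
\begin{itemize}
\item Type $\tL$: $J_i$.
\item Type $\tS$: $J_i$ for $i$ even, and $J_i^2$ for $i$ odd.
\item Type $\tO$: $J_i$ for $i$ odd, with either value of $\delta$, and $J_i^2$ for $i$ even, with $\delta=0$.
\end{itemize}
Thus $W$ is the set of weights of atoms. The Jordan form determines the multiset of weights, which we write as $[k^a,l^b,\ldots]$. An atom is \emph{odd} or \emph{even} according to its weight.

Call $k\in W$ \emph{signed} if the type is $\tO$ and $k$ is odd. For such $k$, a module $[k^a]$ is determined up to isomorphism by $a$ and $\delta$. So a submultiset containing some, but not all, of the copies of a signed weight is realised by a summand with either value of $\delta$. We call such a submultiset \emph{flexible}.

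Suppose a summand with at least two atoms is isometric to an atom whose weight is not signed. We may \emph{contract} it by replacing it with that atom. Every summand of the new module is isometric to one that contains the new atom or is orthogonal to it, and hence to a summand of the old module. A module is \emph{reduced} if it has no contraction.

\subsection{Zero-sum sequences}
A module is \emph{$k$-null} if $k$ divides it, and \emph{$k$-free} if no nonzero summand is $k$-null. Every module is the sum of a $k$-free module and minimal $k$-null modules. Unless the type is $\tO$ and $k$ is even, a minimal $k$-null module has at most $k$ atoms, and a $k$-free one has fewer.

In type $\tO$ we call a minimal $4$-null module a \emph{brick}. Any five elements of $\mathbb{Z}_4\times\mathbb{Z}_2$ have a nonempty zero-sum subsequence \cite{Ol}. So a $4$-free module has at most four atoms, all odd, and a brick consists of one even atom or of two or four odd atoms. A minimal $4j$-null module is a sum of at most $j$ bricks. A $4j$-free module is the sum of at most $j-1$ bricks and a $4$-free module. Hence, in all types,
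\begin{equation}\label{e:z}
\text{$k$-free and minimal $k$-null modules have weight at most }\begin{cases}(2p-2)k&\text{if $k$ is signed,}\\pk&\text{otherwise.}\end{cases}
\end{equation}

A brick with two atoms can be contracted. So a reduced module in type $\tO$ satisfies one of the following:
\begin{itemize}
\item[(I)] all its odd weights are congruent modulo $4$;
\item[(II)] its odd atoms have distinct weights, both odd classes modulo $4$ occur, and $\delta$ is constant on the atoms in each class.
\end{itemize}

\begin{lem}\label{l:glue}
Let $X=[k^a]\perp Z_1\perp\cdots\perp Z_u$, where each $Z_i$ is $k$-null of weight at most $(a+1)k$, or at most $(a-1)k$ if $k$ is signed. If $k$ divides $U$ and $0<|U|<|X|$, then $X$ has a summand isometric to $U$.
\end{lem}
\begin{proof}
Take $Z_1,\ldots,Z_i$ with $i$ maximal such that their total weight is at most $|U|$, or less than $|U|$ if $k$ is signed. Make up the difference with atoms of weight $k$. This needs at most $a$ of them. If $k$ is signed it needs between $1$ and $a-1$, so the selection is flexible.
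\end{proof}

\begin{lem}\label{l:sc}
Let $w_1,\ldots,w_s\le K$ be positive integers with no nonempty subsum divisible by $k$, and let $s>k/2$. Then there are a term $l$ coprime to $k$ and positive integers $a_i$, with sum $J<k$, such that
\[w_i\equiv a_il\pmod k\quad\text{and}\quad w_i\le a_i\max(l,K/2).\]
If $K<k$, then $w_i\le a_il$.
\end{lem}
\begin{proof}
The theorem of \cite{SC,Yu} states that $w_i\equiv a_ig\pmod k$ for some $g$ coprime to $k$ and positive integers $a_i$ with sum less than $k$. Since $s>k/2$, some $a_i$ equals $1$. Let $l$ be the largest $w_i$ with $a_i=1$. If $K<k$, then $w_i$ is the least positive residue of $a_il$.
\end{proof}

We also use three standard results. If subsets $A,B$ of a finite abelian group contain $0$, and $a+b=0$ only for $a=b=0$, then $|A+B|\ge|A|+|B|-1$ (Scherk \cite{Sch}). Any $p-1$ nonzero residues modulo $p$ have every nonzero residue as a subsum (Cauchy--Davenport). Finally, $\lambda_N:=\lcm(1,\ldots,N)\ge2^N$ for $N\ge7$ (Nair \cite{Na}).

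\section{The collection $\mathcal{A}$}\label{s:a}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
By \cite[Remark 2.3]{BG2}, an element of order $r$ in $T$ is represented by a block-diagonal matrix $[X_1^{a_1},\ldots,X_s^{a_s},I_e]$. Here $s=(r-1)/c$, and the $X_j$ have size $c$ and disjoint sets of eigenvalues. By \cite[Lemma 3.3]{BG2}, a product of $a$ disjoint $r$-cycles has every primitive $r$-th root of unity as an eigenvalue with multiplicity $a$. So $[X_1,I_{n-c}]$ is a derangement if $c<r-1$.

Let $c=r-1$ and put $x_a=[X_1^a,I_{n-ac}]$. In an orthogonal group $X_1$ acts on a space of type $(-)^{i+1}$. Hence $x_a$ exists precisely for $1\le a\le\lfloor n/c\rfloor-\eta$. If $x_a$ has a fixed point, then $ar\le d$.

Conversely, let $ar\le d$. If $n>ac$ or $T$ is symplectic, then the eigenvalues determine the $T$-class of $x_a$ \cite[Chapter 3]{BG1}, so $x_a$ is conjugate into $A_d$. Otherwise $n+a\le d\le n+2$. If $a=2$, then $d=2r=n+2$, which forces $p=2$ and $T$ symplectic. So $a=1$. Now $T$ has one class of subgroups of order $r$ by \cite[Lemma 2.4(i)]{BG2}, and again $x_a$ has a fixed point.
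\end{proof}

\section{Admissible spaces}

In this section we assume that $p\ge5$ or the type is $\tL$.

\begin{prop}\label{p:key}
Let $U$ be admissible of weight $m>0$ and let $k\in W$. Let $R$ be $k$-free, with $|R|\equiv m\pmod k$, and with $\delta(R)=\delta(U)$ if $k$ is even. Then $|R|<m$ or $R$ is isometric to $U$.
\end{prop}

Put $\sigma=|R|$. If $k$ divides $U$ then $R=0$, so we assume it does not. Admissibility gives
\begin{equation}\label{e:lJ}
m\ge lJ\quad\text{whenever $l\in W$ is coprime to $k$, $0<J<k$ and $lJ\equiv m\!\!\pmod k$.}
\end{equation}
Set $m_0=4h(h-1)=(p-1)(p-3)$.

\begin{lem}\label{l:low}
The following hold.
\begin{itemize}
\item[(i)] In type $\tL$, either $m\ge p(p-2)/2$, or $p-1$ divides $m$ and $m\ge m_0/2$.
\item[(ii)] In type $\tO$, either $(m,\delta(U))=(m_0,0)$ or $m\ge p(p-2)$. If $m$ is even and $4h$ does not divide $U$, then $m\ge(p-2)(p+1)$.
\item[(iii)] In type $\tS$, $m\ge5$ if $p=5$, and $m\ge10$ if $p=7$. If $p\ge11$, then either $m\ge(p-4)(p+1)/2$, or $m=(p-2)b$ with $b\ge(p-5)/2$.
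\end{itemize}
\end{lem}
\begin{proof}
Put $e=1$ in type $\tL$ and $e=2$ in type $\tO$. For $2\le i\le p$, admissibility writes $m$ as the sum of the sizes of $a_i$ Jordan blocks, each of size $i$ or $i-1$, where $a_i\equiv m\pmod e$. Thus $(i-1)a_i\le m\le ia_i$, and so $a_{p-1}\ge a:=a_p$.

If $a_{p-1}>a$, then $(p-2)(a+e)\le m\le pa$. So $a\ge e(p-2)/2$ and $m\ge ep(p-2)/2$. In type $\tO$ with $m$ even we get $a\ge p-1$ and $m\ge(p-2)(p+1)$.

Otherwise $m=(p-1)a$. For $p\ge5$ we then have $a_{p-2}\ge a+e$, so $(p-3)(a+e)\le m$ and $m\ge em_0/2$. In type $\tO$, $a$ is even, so $4h$ divides $m$. If also $\delta(U)=1$, the pair $(4h,p)$ gives $m\ge4hp$. This proves (i) and (ii).

In (iii), the cases $p=5,7$ follow by inspecting the pairs from $\{2,3,5,7\}$. Let $p\ge11$. For odd $i$ with $3\le i\le p$, the pair $(i,i-2)$ gives $b_i\equiv m\pmod2$ with $(i-2)b_i\le m\le ib_i$. Put $b=b_p$. If $b_{p-2}>b$, then $(p-4)(b+2)\le m\le pb$, so $b\ge(p-3)/2$ and $m\ge(p-4)(p+1)/2$. Otherwise $m=(p-2)b$ and $(p-6)(b+2)\le m$, so $b\ge(p-5)/2$.
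\end{proof}

\subsection{Linear, unitary and symplectic groups}

\begin{lem}
Proposition \ref{p:key} holds in types $\tL$ and $\tS$.
\end{lem}
\begin{proof}
Let $K=\max(W\setminus\{k\})$. By Lemma \ref{l:sc} and \eqref{e:lJ}, either $\sigma\le m$ or $\sigma\le K\lfloor k/2\rfloor$. So it suffices to show that $m>B_k:=K\lfloor k/2\rfloor-k$.

In type $\tL$ we have $B_p=(m_0-2)/2$ and $B_{p-1}=(p-1)(p-2)/2$, while $B_k\le(p-2)(p-3)/2$ for $k\le p-2$. Lemma \ref{l:low}(i) applies, since $k\nmid m$.

In type $\tS$ we have $B_k\le3$ if $p=5$, and $B_k\le9$ if $p=7$. If $p\ge11$, then $B_p<B_{p-2}=(p^2-5p+4)/2$, and $B_k\le(p^2-7p+8)/2$ for all other $k$. So Lemma \ref{l:low}(iii) leaves only the case $k=p\ge11$, $m=(p-2)(p-5)/2$.

In this case suppose $\sigma>m$. By the last assertion of Lemma \ref{l:sc}, $R$ has at most $h$ atoms. Their weights $w_i$ are at most $p-2$, so there are exactly $h$ of them and $\sigma=m+p$. The numbers $u_i=p-w_i\ge2$ have sum $2p-5=4h-3$, and the odd ones exceed $h$. Hence exactly one of them, say $u$, is odd. The halves of the other $h-1$ have sum less than $2(h-1)$, so every integer from $0$ up to this sum is a subsum of them. In particular $(p-u)/2$ is. So some of the $u_i$ sum to $p$, and $R$ is not $p$-free, a contradiction.
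\end{proof}

\subsection{Orthogonal groups}

\begin{lem}
Proposition \ref{p:key} holds in type $\tO$ for $k$ odd.
\end{lem}
\begin{proof}
Assume $\sigma\ge m$, and let $R$ have $s$ atoms. We use Lemma \ref{l:low}(ii) throughout.

First let $s\le(k-1)/2$. Suppose all atoms are even, so $\delta(R)=0$ and $\sigma\le4hs\le(p-1)^2$. If $m=m_0$, then $k\ge p-2$ and $\sigma-m\le4h$ is divisible by $4k$, so $\sigma=m$. Otherwise $k=p$ and $\sigma=m=(p-1)^2$. In both cases $\delta(U)=0$, as required.

Suppose instead that some atom is odd. Then $\sigma\le4h(s-1)+p<p(p-2)$, which forces $m=m_0$, $s=h$ and $k=p$. The odd weights are now at most $p-2$, so $\sigma<m+p$ and $\sigma=m$. Then there are at least two odd atoms, and $\sigma\le4h(h-2)+2(p-2)<m$, a contradiction.

Now let $s>k/2$, and apply Lemma \ref{l:sc} with $K=2p-2$. Suppose $w_i\le a_il$ for all $i$. Then $\sigma=lJ=m$ by \eqref{e:lJ}. If $l$ is even, all atoms are even, and admissibility for the pair $(l,k)$ gives $\delta(U)=0$, as required. If $l$ is odd, then $m\le l(k-1)<p(p-2)$, so $m=m_0$ and $\{k,l\}=\{p,p-2\}$. But neither $p$ nor $p-2$ divides $m_0$.

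So $w_i>a_il$ for some $i$. Then $l<p-1$ and $\sigma<(p-1)(k-1)$, whence $k=p$ and $m=m_0$. For each such $i$ we have $w_i=a_il+p$, which exceeds $p$ and so is even. Thus $a_i\ge3$ and $l\le(p-2)/3$. Since $s>h$ and $J\le2h$, there are at most $(h-1)/2$ such indices. Therefore $\sigma\le2h(p-2)/3+p(h-1)/2<m_0$, a contradiction.
\end{proof}

For the rest of this section let $k=4j$. Contraction preserves the hypotheses, so we assume $R$ is reduced. Let $N(X)$ be the number of Jordan blocks of a module $X$.

Suppose $R$ satisfies (I) and $k>p-1$, so that distinct odd weights are incongruent modulo $k$. A summand $[l^s,y_1,\ldots,y_u]$ of $R$, with $l$ odd and $y_i\ne l$, is an \emph{$l$-chain} if
\[y_i\equiv a_il\pmod k,\qquad1\le a_i<s+a_1+\cdots+a_{i-1}\qquad(1\le i\le u).\]
Its \emph{length} is $A=s+\sum a_i$. Note that $a_i\ge5$ if $y_i$ is odd, and $a_i\ge4$ if $y_i$ is even, so the chain has at most $A$ Jordan blocks. By induction on $u$, every residue in
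\[I=\{l,2l,\ldots,(A-1)l\}\subseteq\mathbb{Z}_k\]
is the weight of a flexible submultiset. Hence $0\notin I$, and $A$ is at most the order of $l$ in $\mathbb{Z}_k$.

\begin{lem}\label{l:chain}
If $k>p-1$ and $N(R)>2j+2$, then $R$ satisfies {\rm(I)} and is an $l$-chain with $l$ coprime to $j$.
\end{lem}
\begin{proof}
For a summand $X$ of $R$, let $f(X)$ be the number of residues modulo $k$ that are weights of nonzero $4$-null summands of $X$. Put $\Delta(X)=N(X)-2f(X)$. By Scherk's theorem $\Delta$ is subadditive on orthogonal sums. An even atom has $\Delta=0$. Since $f(R)\le j-1$, we have $\Delta(R)\ge5$.

Suppose (II) holds, with $a\ge b\ge1$ odd atoms in the two classes. We form $4$-null summands by fixing three atoms and varying a fourth in the larger class. If $b\ge2$, two atoms from each class give $f\ge a-1$. If $b=1$, four from the larger class give $f\ge a-3$. In both cases $\Delta(R)\le4$. So (I) holds.

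It now suffices to show that every summand $X$ with $\Delta(X)\ge5$ is a chain. For then $l$ has order greater than $2j$ in $\mathbb{Z}_k$, and so is coprime to $j$. We need four estimates.

\smallskip\noindent(1) \emph{If $X$ is an $l$-chain with $\Delta(X)\ge5$, having $s$ atoms of weight $l$ and $u$ other odd atoms, then $s\ge3u+6$.}

If there are $e$ even atoms, then $N=s+u+2e$ and $4f\ge A-4\ge s+5u+4e-4$. The claim follows.

\smallskip\noindent(2) \emph{If $P$ is an $l$-chain of length $A\geq 2$ and $y$ is a further atom with weight outside $I$, then $\Delta(P\perp y)\le4$.}

As $R$ is $k$-free, $y\notin-I\cup\{0\}$, so $I$ and $I+y$ are disjoint. We count their multiples of $4$. If $y$ is odd, then $f\ge\lfloor(A-1)/4\rfloor+\lfloor A/4\rfloor\ge(A-3)/2$ and $N\le A+1$. If $y$ is even, then $y$ itself also counts, so $f\ge2\lfloor(A-1)/4\rfloor+1\ge(A-2)/2$ and $N\le A+2$.

\smallskip\noindent(3) \emph{If $X=[l^s,y,y']$ has only odd atoms, $s\ge5$, and $X$ is not a chain, then $\Delta(X)\le4$.}

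Let $I$ belong to the chain $[l^s]$. By (2) we may assume $y,y'\notin I$, so $I+y$ is disjoint from $I$ and from $I+y+y'$. If $y+y'\notin I$, all three sets are disjoint, and $f\ge(s-3)/2+1$. Otherwise $y+y'\equiv al$ with $2\le a<s$. Then $I\cup(I+y+y')$ contains $l,\ldots,(s+1)l$, and $f\ge\lfloor(s+1)/4\rfloor+\lfloor s/4\rfloor\ge(s-2)/2$.

\smallskip\noindent(4) \emph{If $X=[l^s,y^u]$ has only odd atoms, $s,u\ge3$, and $y\equiv l+2j$, then $\Delta(X)\le4$.}

For $0<4i<s+u$ there are flexible selections of $4i$ atoms with an even, and with an odd, number of $y$'s. Their weights are $4il$ and $4il+2j$ modulo $k$. These residues are all nonzero, and hence all distinct. So $f\ge2\lfloor(s+u-1)/4\rfloor\ge(s+u-4)/2$.

\smallskip
Now let $X$ be a non-chain with $\Delta(X)\ge5$ and as few atoms as possible. If $C$ is a nonzero summand with $\Delta(C)\le0$, then its complement in $X$ has $\Delta\ge5$ and is a chain. By (2), $X$ therefore has no even atom. Five odd atoms contain a brick, so $N(X)\ge7$.

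We claim that $X$ has a six-atom summand $C$ with $f(C)\ge3$. If $X$ has only two weights $l,y$, then by (2)--(4) each occurs at least three times and $2l\not\equiv2y$. Take $C=[l^3,y^3]$. Otherwise take six atoms with at least three weights. We look for three pairs in $C$, with incongruent weights, whose complements can be given $\delta=0$.
\begin{itemize}
\item Suppose the most frequent weight $l$ in $C$ is repeated. Use the pairs $[l,y]$ with $y\ne l$. If there are only two of these, add $[l^2]$, or $[y,y']$ when $C=[l^2,y^2,y'^2]$.
\item Suppose the weights are distinct. If $\delta(C)=1$, pair one atom with three having the opposite value of $\delta$. If $\delta(C)=0$, pair one atom with three having the same value.
\end{itemize}
This proves the claim. So the complement of $C$ in $X$ is an $l$-chain satisfying (1). Let $X$ have $s$ atoms of weight $l$ and $u$ others. Then $s\ge6$ and $u\le s$ by (1), and $u\ge3$ by (2) and (3).

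The union of two $l$-chains in $X$ is an $l$-chain, so some atom $y$ lies in none. An atom of weight congruent to $l+2j$ lies in none, since if its weight is $al\in I$, then adding $(a-2)l\in I$ gives $0$. Choose $y\equiv l+2j$ if possible. By (4), there are two further atoms $y',y''$, of weights other than $l$, that are not both congruent to $l+2j$.

Take $C'=[l^4,y',y'']$ with $\delta([l^4])=0$. At least three of $4l$, $3l+y'$, $3l+y''$, $2l+y'+y''$ are incongruent, so $\Delta(C')\le0$. The complement of $C'$ is therefore a chain. It contains $y$, so it is an $l'$-chain with $l'\ne l$. Now (1) gives $u\ge3(s-4)+6>s$, a contradiction.
\end{proof}

\begin{lem}
Proposition \ref{p:key} holds in type $\tO$ for $k=4j$.
\end{lem}
\begin{proof}
It suffices to show that $\sigma-k<m$. Again we use Lemma \ref{l:low}(ii).

Suppose $k\le p-1$. Write $R$ as the sum of at most $j-1$ bricks and a $4$-free module $R_0$. Then $\sigma-k\le(p-1)^2-4p+|R_0|$. If $R_0=0$, this is less than $m_0$. Otherwise $4$ does not divide $U$. So $m\ge p(p-2)$, and $m\ge(p-2)(p+1)$ if $R_0$ has four atoms. The bound follows.

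Now let $k>p-1$. Suppose $R$ is an $l$-chain of length $A$, with $l$ coprime to $j$. Then $A\le k$ and $m\equiv Al\pmod k$. If $A=k$, then $\delta(U)=1$. So admissibility gives $m\ge Al$. Since every $a_i\ge4$, we have $\sigma\le A\max(l,h)$. Thus $\sigma\le m$ if $l\ge h$. If $l<h$, then $\sigma-k<k(h-1)\le m_0$.

By Lemma \ref{l:chain} we may now assume $N:=N(R)\le2j+2$. Then $\sigma-k\le pN-k\le2j(p-2)+2p$. If $j\le h-2$, then $p\ge11$ and this is less than $m_0$. If $j\ge h-1$, then $m\ne m_0$, because $k$ does not divide $U$. For $j=h-1$ we have $p\ge7$, and the bound is less than $p(p-2)$.

Finally let $j=h$, and suppose $\sigma\ge m+k$. Note that $N\equiv m\pmod2$. If $m$ is odd, then $\sigma\ge p^2-2$ and $N=p$. If $m$ is even, then $\sigma\ge p^2+p-4$ and $N=p+1$. In both cases $pN-\sigma\le4$. The even atoms of $R$ have weight at most $2p-6$, so there are none. Hence either $R=[p^N]$, which is a $p$-chain, or $R$ has a flexible submultiset $[p,p-2]$ or $[p^3,p-4]$. These have weights $k$ and $2k$, contrary to $R$ being $k$-free.
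\end{proof}

\section{The collection $\C_1$}\label{s:two}

Here we prove Theorem \ref{t:two}. Put $v=m+m'$. By Witt's lemma, $T$ is transitive on the decompositions in question (see \cite[Section 4.1]{KL}). Say that a module structure on $V$ \emph{splits} if it has a summand isometric to $U$, or equivalently to $U'$. Since $p$ is odd, $T$ is $p$-elusive if and only if every structure splits.

\subsection{Necessity}

\begin{lem}\label{l:nec}
If every module structure on $V$ splits, then {\rm(a)} and {\rm(b)} hold.
\end{lem}
\begin{proof}
For $k=p=3$ in types $\tS$ and $\tO$, the structure $[3^a,1^b]$ with $b\le2$ shows that the least residues of $m$ and $m'$ modulo $3$ have sum at most $2$. This is the assertion in (a).

In the other cases suppose $k$ divides neither $U$ nor $U'$. For any structure $[k^a]\perp R$, both summands must then contain an atom of $R$. So $R$ is not a single atom, and if $R=[l,l']$ then $\{m,m'\}\equiv\{l,l'\}\pmod k$. In type $\tO$, any multiset of total weight $v$ containing an odd weight is realised on $V$. Let $v\equiv b\pmod k$ with $1\le b\le k$.

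First exclude the case of even $k$ in type $\tO$. If $b\in W$ is odd, or $b\in W$ and the type is not $\tO$, take $R=[b]$. Otherwise $b$ is even, and we reach a contradiction as follows.
\begin{itemize}
\item If $b\ge6$, compare $[1,b-1]$ with $[3,b-3]$.
\item If $b=4$, compare $[1,3]$ with $[2,2]$ in type $\tS$. Take $R=[4]$ in type $\tO$, where $a\ge1$.
\item If $b=2$, the type is $\tO$. Compare $[1,1]$ with $[k+2]$ if $k<p$, and with $[4,p-2]$ if $k=p$.
\end{itemize}

Now let $k=4j$ in type $\tO$.
\begin{itemize}
\item If $b\le p$ is odd, take $R=[b]$.
\item If $b>p$ is odd, take $R=[l,b-l]$ with $l\le p$ and $l\equiv b\pmod4$. The summand of odd weight then has weight congruent to $l$. There are two choices of $l$ unless $(p,b)=(5,7)$. In that case $v\ge8$, by (a) for the weights $3$ and $5$, so we can compare $[3,4]$ with $[5^3]$.
\item If $b=2$, compare $[1,1]$ with $[2j+1,2j+1]$.
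\item If $b\ge4$ is even, take $R=[l,l']$ with $l,l'$ odd, $l+l'=b$ and $l'-l\in\{2,4\}$. The weights determine which of $U,U'$ contains the atom $l$. We can give that atom the wrong value of $\delta$.
\end{itemize}
This proves (a).

Suppose $U$ fails the admissibility condition for a pair $k,l$. Then $V$ has no structure $[k^a,l^b]$. If $p\ge5$ or the type is $\tL$, then $k$ and $l$ both divide $U'$ by (a). So $v>kl$, and such a structure exists with $a,b\ge1$, a contradiction. Otherwise the type is $\tO$ and $\{k,l\}=\{3,4\}$. As $v\ge7$, the structure exists unless $v=8$ and $\delta(V)=1$. Then (a) gives $m=m'=4$.
\end{proof}

\subsection{Sufficiency}
Assume (a) and (b). For a contradiction, take a structure on $V$ that does not split. We may assume it is reduced. Let $c_k$ be its number of atoms of weight $k$.

\begin{lem}
We do not have $p=3$ in type $\tS$ or $\tO$.
\end{lem}
\begin{proof}
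By (a), the least residues of $m$ and $m'$ modulo $3$ have sum at most $2$. So every partition of $v$ into ones and threes has a subpartition of $m'$. This deals with type $\tS$.

In type $\tO$ we may assume $4$ divides $U'$. If $c_1>0$, then (I) and (II) show that the odd atoms form a $4$-free module of weight at most $4$. Adding even atoms to it gives a copy of $U$. If $c_1=0$, we are not in the exceptional case of (b), and $V$ is the sum of a $4$-free module $[3^a]$ and bricks of weights $4$ and $12$. Admissibility gives $m\ge3a$. Now divide the weights of the bricks by $4$, and apply the first paragraph to $(m-3a)/4$ and $m'/4$.
\end{proof}

\begin{lem}\label{l:Z}
For each $k\in W$ there is a minimal $k$-null summand $Z_k$ with no atom of weight $k$, such that $|Z_k|\ge c_kk$ if $k$ is signed and $|Z_k|\ge(c_k+2)k$ otherwise. In particular, $c_k\le2p-2$ or $c_k\le p-2$, respectively.
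\end{lem}
\begin{proof}
By symmetry we may assume $k$ divides $U'$. Write $V$ as the sum of $[k^{c_k}]$, some minimal $k$-null modules and a $k$-free module $R$. As $V$ does not split, Proposition \ref{p:key} gives $|R|<m$. So the complement of $R$ has weight greater than $m'$, and it must violate the hypothesis of Lemma \ref{l:glue}. The last assertion follows from \eqref{e:z}.
\end{proof}

\begin{lem}
We have $p\le7$.
\end{lem}
\begin{proof}
Let $\Lambda=\lcm W\ge\lambda_p/2$. By (a), $\Lambda$ divides $\lcm(m,m')$, so $v\ge2\sqrt{\Lambda\gcd(m,m')}$. Lemma \ref{l:Z} gives $v<p^3$. But $2\lambda_p>p^6$ for $p\ge17$: use $\lambda_{17}=12252240$ for $p\le23$, and Nair's bound for $p\ge29$.

For $p=13$, Lemma \ref{l:Z}, with (I) and (II), gives $v\le1001$, $671$, $1596$ in types $\tL,\tS,\tO$. The respective values of $2\sqrt\Lambda$ exceed $1200$, $848$, $1697$. So let $p=11$.

In type $\tL$, any two atoms have total weight greater than $11$, so $v\le9(6+\cdots+11)=459$. Since $\Lambda=27720$, the weights $m,m'$ are coprime. The even one is then divisible by $360$, so $\{m,m'\}=\{77,360\}$. Hence $c_{11}\le6$ and $v\le426$, a contradiction.

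In type $\tS$ we have $\Lambda=13860$, so $v\ge236$. Also $|Z_{11}|\le99$, so $c_{11}\le7$. If $c_4>0$, then $c_1=c_3=c_5=c_7=0$ and $c_2\le1$, so $v\le196$. Hence $c_4=0$. The atoms of weight at most $3$ have total weight at most $6$, so $v\le6+9(5+7+9)+77=272$. This forces $\{m,m'\}=\{77,180\}$ or $\{99,140\}$, and $c_7,c_9,c_{11}\ge4$. Now $[7^4,9^3,11^2]$ or $[7^4,9^3,11^4]$ splits $V$.

In type $\tO$ we have $\Lambda=55440$, and $v\le20(3+7+11)+9(12+16+20)=852$ since $V$ is reduced. So $4$ does not divide both $m$ and $m'$, and one of them is divisible by $240$. This forces $\{m,m'\}=\{77,720\}$. But $77<m_0$, contrary to Lemma \ref{l:low}.
\end{proof}

\begin{lem}
The type is $\tO$.
\end{lem}
\begin{proof}
Suppose not, and choose $k$ with $(c_k+2)k$ maximal among the weights that occur. By Lemma \ref{l:Z},
\begin{equation}\label{e:bal}
\text{for each weight $l$ in $Z_k$, the atoms of $Z_k$ of other weights have total weight at least $2l$.}
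\end{equation}
So $Z_k$ has at least three atoms lighter than its heaviest, and $4\le k\le7$.

Recall that $V$ is reduced. In type $\tL$, any two atoms have total weight greater than $p$. In type $\tS$, either all weights lie in $\{2,p\}$, or all are odd and $c_1\le1$. Subject to these restrictions, the minimal $k$-null multisets with at least three atoms lighter than the heaviest are
\[[7,6^3],\ [7,2^4],\ [7^2,2^3]\quad(k=5),\qquad[6,5^3],\ [5,4^4],\ [5,3^3]\quad(k=7).\]
Indeed, for $k\le5$ the residues must have the form $[g^k]$ or $[g^3,2g]$. For $k=6$, use that $[7,5]$ and $[4^3]$ are null. For $k=7$, use that $[6,4^2]$, $[5^2,4]$, $[6,5,3]$ and $[3^2,1]$ are null. Each of the six multisets violates \eqref{e:bal}.
\end{proof}

\begin{lem}
We have $p\ne5$.
\end{lem}
\begin{proof}
Let $p=5$. Then $c_4\le1$. Since $|Z_8|\ge16$, the odd atoms have total weight at least $12$, so (I) holds. Also $c_1\le2$, since otherwise $[1^4]$ or $[1^3,5]$ is flexible and can be contracted. Thus $V=[8^{c_8},l^{c_l}]\perp E$ with $l\in\{3,5\}$ and $|E|\le6$. Lemma \ref{l:Z} gives $8c_8+16\le lc_l+6$ and $lc_l\le8c_8+6$, which is impossible.
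\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t:two}]
It remains to treat $p=7$ in type $\tO$. Here $m,m'\ge24$ by Lemma \ref{l:low}. If $v\le76$, then whichever of $m,m'$ is divisible by $12$ is coprime to $35$, so $\{m,m'\}=\{24,35\}$. Thus $v=59$ or $v>76$.

Since $V$ is reduced, $c_4\le1$ and $c_4c_8=0$. Moreover, the odd atoms consist of
\begin{itemize}
\item[(A)] sevens and at most four threes; or
\item[(B)] fives and at most one $1$; or
\item[(C)] at most four atoms, of total weight at most $16$.
\end{itemize}
Put
\[\mu=\max\{5(c_5+2),\ 7(c_7+1),\ 8(c_8+2),\ 12(c_{12}+2)\}.\]
Let $k$ be a weight attaining this maximum, and let $Z=Z_k$.

If $\mu\le35$, then $v\le56$, which is false. If $\mu=36$, then $c_{12}=1$, $c_8\le2$, $c_7\le4$ and $c_5\le5$. So $v\le68$, whence $v=59$, and this forces $V=[12,8^2,7^4,3]$. The flexible submultiset $[7^3,3]$ splits $V$. Hence $\mu\ge40$.

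Suppose $k=5$ or $7$, so (B) or (A) holds, respectively. Then $|Z|\ge\mu-10\ge30$ or $|Z|\ge\mu-7\ge35$, and $Z$ has an atom of weight $8$ or $12$.
\begin{itemize}
\item If $Z$ contains a $12$, its atoms of other weights total at least $14$ or $17$, respectively, as $12c_{12}\le\mu-24$. But $[12,8]$ is $5$-null, and $[12,8^2]$ and $[12,3^3]$ are $7$-null. So by minimality this total is at most $5$ or $14$.
\item Otherwise, its atoms of weight other than $8$ total at least $6$ or $9$. But $[8,3^2]$ is $7$-null, so this total is at most $1$ or $3$.
\end{itemize}

So $k\in\{8,12\}$ and $|Z|\ge\mu$, with $\mu\ge48$ if $k=12$. Recall that $Z$ is a sum of at most $k/4$ bricks. If $Z$ has at most four odd atoms, this forces $k=8$, $Z=[7^4,12]$ and $\mu=40$. Then $(c_7,c_8,c_{12})=(4,3,1)$ and $64\le v\le76$, which is false.

So $Z$ has at least eight odd atoms. It contains no $3$, since $[7^3,3]$ would give a smaller $k$-null summand. It contains no $1$, since $[5^3,1]$ (for $k=8$) or $[5^7,1]$ (for $k=12$) would do the same. Hence $Z$ is $[5^k]$, $[7^k]$, $[5^8,8]$ or $[7^8,4]$. In each case $5(c_5+2)$ or $7(c_7+1)$ exceeds $|Z|$. This contradicts $|Z|\ge\mu$.
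\end{proof}

\section{The collection $\C_2$}\label{s:many}

Here we prove Theorem \ref{t:many}. If each $k\in W'$ divides $U$, then $\delta(U)=0$ and $T$ is transitive on the decompositions in question (see \cite[Section 4.2]{KL}).

An element of order $p$ fixing a decomposition permutes its members in orbits of length $1$ or $p$. So it fixes some decomposition if and only if $V$ is a sum of modules isometric to $U$ and of modules $[p^m]$ with $\delta=\delta(U)$.

Suppose $p\nmid m$ and $\delta(U)=0$. Call a module a \emph{piece} if its weights lie in $W'$, its weight is congruent to $m$ modulo $p$, and it either has weight less than $m$ or is isometric to $U$.

\begin{lem}\label{l:piece}
Assume $p\nmid m$ and $\delta(U)=0$. Write $V=[p^a]\perp Y$, where the weights of $Y$ lie in $W'$. Then some decomposition is fixed if and only if $Y$ is a sum of $s\le t$ pieces. In this case $s\equiv t\pmod p$.
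\end{lem}
\begin{proof}
Deleting the atoms of weight $p$ from the invariant members of a fixed decomposition gives the pieces. Conversely, complete each piece to a copy of $U$ with atoms of weight $p$, and add $(t-s)/p$ modules $[p^m]$ with $\delta=0$. The result is isomorphic to $V$, because $[p^a]$ is determined by $a$ and $\delta$. The congruence follows from $sm\equiv|Y|\equiv tm\pmod p$.
\end{proof}

Put $K=\max W'$. For $k\in W'$, when $p\nmid m$, define $j_k$ by $0<j_k<p$ and $kj_k\equiv m\pmod p$.

\begin{prop}
The conditions in Theorem \ref{t:many} are necessary.
\end{prop}
\begin{proof}
Let $k\in W'$. If $t=2$, then $k$ divides $U$ by Lemma \ref{l:nec}. Let $t\ge3$. In type $\tO$, the structure $[4,1^{tm-4}]$ shows that $m\ge4$. As in Lemma \ref{l:nec}, there is a structure $[k^a]\perp R$ in which $|R|\le k$ and $R$ has at most two atoms. Fewer than $m$ of its atoms have weight $p$, so every member of a fixed decomposition is invariant. One member contains no atom of $R$, so $k$ divides $U$.

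Now assume that (a) and (b) fail, and apply Lemma \ref{l:piece}. First let $p=3$ in type $\tS$ or $\tO$. Then $m\equiv2\pmod3$ and every piece has at least two atoms. Taking $Y=[1^3]$ and $Y=[1]$ excludes $t\equiv0$ and $t\equiv2\pmod3$. If $m=2K$, as in Table \ref{tab}, then $Y=[K^2,1^3]$ is neither a piece nor a sum of four or more pieces.

In the other cases let $Y_0$ be $[1,p-1]$, $[2,p-2]$ or $[4,p-4]$ in type $\tL$, $\tS$ or $\tO$, respectively. Taking $Y=Y_0$ excludes $t\equiv0\pmod p$. Suppose $t\not\equiv0,1\pmod p$, so at least two pieces are needed, and let $b$ be the least residue of $tm$ modulo $p$. Take $Y=[b]$ if $b\in W$. Otherwise take $Y=[1,b-1]$ if $b\ge4$, and $Y=[4,p-2]$ if $b=2$. None of these is a sum of two pieces. So $t\equiv1\pmod p$.

Finally, $Y=[k^{m/k}]\perp Y_0$ needs at least $p+1$ pieces. At least $p-1$ of them consist of atoms of weight $k$, so $m/k\ge(p-1)j_k$. For the remaining entries of Table \ref{tab} this fails with $k=K$, except when $p=5$ and $m=24$ in type $\tL$, or $p=5$ and $m=18$ in type $\tS$. In these two cases it fails with $k=K-1$.
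\end{proof}

From now on we assume that each $k\in W'$ divides $U$.

\begin{prop}
If {\rm(a)} or {\rm(b)} holds, then $T$ is $p$-elusive.
\end{prop}
\begin{proof}
In case (a), every sum of copies of $U$ is admissible and divisible by each $k\in W$. So we can apply Theorem \ref{t:two} repeatedly.

In case (b), the weights of $Y$ are $1$ or $4$, and we may assume $Y\ne0$. While $|Y|>m$ we can split off a copy of $U$, using the atoms of weight $4$ first. In type $\tO$ the selection is flexible if it uses an atom of weight $1$. This leaves $Y'$ with $0<|Y'|\le m$, and $t'\ge1$ further pieces are allowed. The number of atoms of $Y'$ is congruent to $t'$ modulo $3$. Let $s\in\{1,2,3\}$ be congruent to $t'$. Then $s-1$ single atoms and their complement are pieces, unless $s=1$, $|Y'|=m$ and $\delta(Y')=1$. In that case $t'\ge4$ and $Y'$ has at least four atoms of weight $1$, so we take $s=4$ instead.
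\end{proof}

Now assume that (c) holds and that (a) and (b) fail. Call a $p$-free module a \emph{seed} if its weights lie in $W'$ and its weight is congruent to $m$ modulo $p$.

\begin{lem}\label{l:three}
The following hold for modules $Y$ with weights in $W'$.
\begin{itemize}
\item[(i)] Seeds have weight less than $m$. If $Y$ is minimal $p$-null, then the sum of $Y$ and a seed is a piece.
\item[(ii)] If $|Y|>m$, or $|Y|=m$ and $\delta(Y)=1$, then $Y$ has $p$ mutually orthogonal summands that are seeds.
\item[(iii)] Let $X=Y\perp[p^e]$, where either $e=0$ and $|X|\ge2m$, or $|X|=2m$ and $|Y|>m$. Then $X$ has a summand isometric to $U$.
\end{itemize}
\end{lem}
\begin{proof}
Put $M=(p^2-p-1)K$, and let $F\le(p-1)K$ be the largest weight of a seed. Any $p-1$ atoms of $Y$ contain a seed, by Cauchy--Davenport.

If $m\ge M$, then (i) holds since $F+pK\le M$. In the case of equality all the atoms have weight $K$, so $\delta=0$. Part (ii) holds since $Y$ has at least $p(p-1)$ atoms.

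If $p\ge11$, then $m\ge\lcm W'\ge M$. For $p=11$ this is a direct check, and for $p\ge13$ we have $\lcm W'\ge\lambda_{p-1}/2\ge2p^3$. So if $m<M$, then either $(p,m)=(5,48)$ in type $\tO$, or $m$ appears below. In brackets we give the bound $F\le\max(hK,\max_kkj_k)$, which follows from Lemma \ref{l:sc}.
\[\begin{array}{clll}\hline
\text{Type}&p=3&p=5&p=7\\\hline
\tL&8\,(2)&48\,(8),\ 72\,(12)&180\,(18),\ 240\,(30)\\
\tS&&36\,(6),\ 48\,(8),\ 54\,(9)&120\,(15),\ 150\,(15),\ 180\,(15)\\
\tO&&96\,(16),\ 144\,(24)&360\,(36),\ 480\,(60)\\\hline
\end{array}\]
For each entry $F+pK\le m$, with strict inequality in type $\tO$, and $(p-1)F+(p-2)K<m$. This gives (i), and (ii) follows by removing seeds one at a time.

In the case $(5,48)$ in type $\tO$, the seeds are $[3]$, $[8]$, $[1^3]$ and $[4^2]$. A module with weights in $W'$ that contains none of these has weight at most $6$. So (i) and (ii) hold here too.

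For (iii), suppose some $k\in W'$ occurs at least $p-1$ times, or at least $2p-1$ times if it is signed. By \eqref{e:z}, a $k$-free summand has weight at most $pK<m$, and Lemma \ref{l:glue} applies. If there is no such $k$, then summing over $W'$ gives $|Y|<M/2$. But $m>M/2$ except in the case $(5,48)$ in type $\tO$. In that case we may assume $Y$ is reduced. If $Y$ still has no such $k$ and $|Y|>48$, then $Y=[8^3,4,3^a]$ with $a\in\{7,8\}$. This is impossible, as $|Y|\ge96$ or $|Y|\equiv96\pmod5$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t:many}]
Let $Y$ be as in Lemma \ref{l:piece}, so $|Y|\equiv m\pmod p$. Take the least positive $s\equiv1\pmod p$ such that $|Y|<sm$ or $Y$ is isometric to a sum of $s$ copies of $U$. Then $s\le t$. We show that $Y$ is a sum of $s$ pieces. We may assume $s>1$, so $|Y|\ge m$ and $|Y|\ge(s-p)m$.

As long as the remaining weight is at least $2m$ and at least three more pieces are required, split off a copy of $U$ by Lemma \ref{l:three}(iii). This leaves a module $Y'$ with $|Y'|\ge m$, to be divided into $s'\ge2$ pieces, where $|Y'|\equiv s'm\pmod p$.

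If $s'=2$, add atoms of weight $p$ to $Y'$ to obtain a module isometric to $U\perp U$. Split it by Lemma \ref{l:three}(iii), and delete the added atoms.

If $s'\ge3$, then $(s'-p)m\le|Y'|<2m$, so $s'\le p+1$. If $|Y'|=m$, then $\delta(Y')=1$ by the minimality of $s$. So Lemma \ref{l:three}(ii) gives $Y'=S_0\perp S_1\perp\cdots\perp S_{s'-1}$, where $S_1,\ldots,S_{s'-1}$ are seeds and $|S_0|\equiv m\pmod p$. While $|S_0|\ge m$, it is not $p$-free, and we remove a minimal $p$-null summand from it. Add the last summand removed to $S_2$, and all the others to $S_1$. Then $S_2$ is a piece by Lemma \ref{l:three}(i). Also $|S_1|<m$, because $|S_0|\ge m$ before the last removal. So all the $S_i$ are pieces.
\end{proof}

\section{The proof of Theorem \ref{t:main}}

Part (ii) was proved in Section \ref{s:a}, and part (iii) is the work of Burness and Giudici. For (i), let $r=p$ be odd and $H\in\C_1\cup\C_2$. Since $p$ divides $|\Omega|$, the subgroup $H$ is not parabolic.

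Suppose $H$ stabilises a decomposition of $V$ into two totally singular subspaces of a nondegenerate form. Then each Jordan block of an element of order $p$ in $H\cap T$ has even multiplicity. So $[J_2,J_1^{n-2}]$, or $[J_3,J_1^{n-3}]$ in the orthogonal case, is a derangement.

By \cite[Sections 4.1 and 4.2]{KL}, in every other case $H\cap T$ is the stabiliser of a decomposition as in Theorem \ref{t:two} or Theorem \ref{t:many}. This completes the proof. \qed

\end{document}
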